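\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ts}{\theta^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_2}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Event}{\mathcal{E}}

\title{\bf A Dilation Proof of Posterior Contraction Rates for Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mou, Ho, Wainwright, Bartlett and Jordan showed that when the population log-likelihood is weakly concave, the contraction radius of the posterior is governed by the root $z^*$ of a scalar equation. Their proof follows the moments of a Langevin diffusion. We give a proof that uses two supporting lines of convex functions and the substitution $x\mapsto x/e$. It involves no stochastic process, no moments and no Lipschitz condition on gradients. The radius we obtain is $\frac{e}{e-1}z^*$. Some factor is necessary: the printed statement, with radius exactly $z^*$, fails in the Gaussian location model, and the original argument yields $ez^*$. Our factor is optimal under the hypotheses that our tail bound uses. The same substitution gives the companion results under strong concavity and under local conditions.
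\end{abstract}

\section{Introduction}

A Bayesian analysis reports its conclusions through the posterior distribution, so it matters how quickly that distribution gathers around the true parameter. Qualitative answers go back to Doob~\cite{Doob} and Schwartz~\cite{Schwartz}. Rates are most often derived from tests and lower bounds on prior mass, as in Ghosal et al.~\cite{GGV}. Other routes include local quadratic approximation of the likelihood~\cite{Spokoiny}, Wasserstein dynamics~\cite{DFM} and, for log-concave posteriors, convex analysis~\cite{Brunel}.

Mou et al.~\cite{Mou} gave a finite-sample theory that also covers singular Fisher information. Its inputs are a growth function $\psi$ for the population score and a bound $\eps\zeta$ on the error of the empirical score. Its central result, Theorem~2 of that paper, expresses the contraction radius through the root of
\[
\psi(z)=\eps\,\zeta(z)z+\frac{B}{n}z+\frac{d+\log(1/\delta)}{n},
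\]
where $n$ is the sample size, $d$ the dimension, $\delta$ the tolerance, and $B$ a constant describing the prior. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{From diffusions to dilations}

The proof in~\cite{Mou} realizes the posterior as the equilibrium of a Langevin diffusion and applies It\^o's formula to the $p$-th power of the distance from the true parameter. To close the resulting inequality, it shows that certain auxiliary functions are convex for every $p$. It then lets time tend to infinity, using convergence to equilibrium and two limit results. Mazumdar et al.~\cite{Mazumdar} adapted the diffusion technique to Thompson sampling. We are not aware of an earlier proof of the theorem by another method.

We work directly with the posterior density $f$, centered at the true parameter. The assumptions bound the derivative of $\log f$ along rays from the origin. Far enough out, this gives
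\[
f(x)\le \delta\,e^{-d}f(x/e).
\]
The function $e^{-d}f(x/e)$ is itself a probability density, so the region where this inequality holds has posterior mass at most $\delta$. The term $d/n$ in the equation thus comes from a Jacobian, and the normalizing constant of the posterior is never estimated.

The underlying devices are not new. Estimating a density along rays and comparing it with a dilate are standard for log-concave measures; see Klartag and Milman~\cite{KM} and Lov\'asz and Vempala~\cite{LV}. Brunel~\cite{Brunel} controls the tails of log-concave posteriors by convexity along rays. Changes of variables in posterior integrals are central to Castillo and Rousseau~\cite{CR}, and Rosa~\cite{Rosa} develops an infinitesimal version by integration by parts. The assumptions and the equation are due to~\cite{Mou}. Our contribution is to show that these assumptions, which do not make the posterior log-concave, are enough for a single dilation to prove the theorem.

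\subsection{Our contributions}

\paragraph{A short proof under weak concavity:}
We prove the theorem of~\cite{Mou}, including existence and uniqueness of the root $z^*$, with contraction radius $\frac{e}{e-1}z^*\approx1.58\,z^*$. The complete proof is in Appendices~\ref{app:lemma} and~\ref{app:main}, and it relies on no result from the literature. We also recover the moment bound from which the original proof derives the theorem.

\paragraph{The constant in the radius:}
The statement in~\cite{Mou} has no factor in front of $z^*$, whereas its proof supports the factor $e$. We show that the statement without a factor is false, and that no factor below $1.52$ can repair it.

\paragraph{Strong concavity and local conditions:}
The other two contraction theorems for the exact posterior in~\cite{Mou} follow in a few lines, with explicit constants.

\medskip
Section~\ref{sec:setup} describes the model and states the dilation lemma. Sections~\ref{sec:global} and~\ref{sec:local} treat global and local assumptions, Section~\ref{sec:examples} examines the constant, and Section~\ref{sec:discussion} concludes. All proofs are in the appendices. References to numbered statements of~\cite{Mou}, and comments on their wording, concern the arXiv version.

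\paragraph{Notation.}
We write $\mathbb{B}(\ts,r)$ for the closed Euclidean ball of radius $r$ about $\ts$, and $\bar\Phi$ for the upper tail function of the standard normal law.

\section{Background and problem formulation}\label{sec:setup}

We first fix the statistical setting, and then state the one fact about densities that we need.

\subsection{Posterior contraction for parameters}

Let $X_1^n=(X_1,\dots,X_n)$ be an i.i.d.\ sample, let $\{p_\theta:\theta\in\R^d\}$ be a family of densities, and let $\pi$ be a prior density. The empirical and population log-likelihoods and the posterior density are
\[
F_n(\theta):=\frac1n\sum_{i=1}^n\log p_\theta(X_i),\qquad
F(\theta):=\E[\log p_\theta(X_1)],\qquad
\Pi(\theta\mid X_1^n)\propto e^{nF_n(\theta)}\pi(\theta).
\]
We assume that the posterior is well defined and that $F_n$, $F$ and $\log\pi$ are differentiable on $\R^d$. The target parameter is denoted by $\ts$. As in~\cite{Mou}, the model may be misspecified. We keep the labels of that paper for the global assumptions, beginning with the one on the prior.
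\begin{description}
\item[(B)] For some $B\ge0$, we have $\ip{\nabla\log\pi(\theta)}{\theta-\ts}\le B\norm{\theta-\ts}$ for all $\theta\in\R^d$.
\end{description}
Assumption (A) of~\cite{Mou}, that $\nabla F$ and $\nabla\log\pi$ are globally Lipschitz, is not needed here.

\subsection{From radial derivatives to tail bounds}

\begin{lemma}\label{lem:dilation}
Let $Y$ have a positive differentiable density $f$ on $\R^d$, and let $r_0\in(0,\infty]$. Suppose that a continuous function $h:(0,\infty)\to\R$ satisfies
\begin{equation}\label{eq:radial}
-\ip{\nabla\log f(x)}{x}\ge h(\norm{x})\qquad\text{whenever }0<\norm{x}\le r_0 .
\end{equation}
Suppose also that, for some $\rho,t>0$,
\begin{equation}\label{eq:average}
\int_{r/e}^{r}h(s)\,\frac{ds}{s}\ge d+t\qquad\text{for every real $r$ with }\rho\le r\le r_0 .
\end{equation}
Then $\Prob(\rho\le\norm{Y}\le r_0)\le e^{-t}\,\Prob(\norm{Y}\le r_0/e)$.
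\end{lemma}
\noindent The proof is in Appendix~\ref{app:lemma}. Note that $ds/s$ is a probability measure on $[r/e,r]$, with mean $(1-1/e)r$.

\section{Results under global conditions}\label{sec:global}

Section~\ref{sec:weak} contains the main theorem, and Section~\ref{sec:strong} specializes it to strong concavity.

\subsection{Posterior contraction under weak concavity}\label{sec:weak}

Fix $n$ and $\delta\in(0,1)$. The assumptions of~\cite[Theorem~2]{Mou} on the likelihood are as follows.
\begin{description}
\item[(W.1)] A convex non-decreasing function $\psi:[0,\infty)\to\R$ satisfies
\[
-\ip{\nabla F(\theta)}{\theta-\ts}\ge\psi(\norm{\theta-\ts})\qquad\text{for all }\theta\in\R^d .
\]
\item[(W.2)] There are a number $\eps=\eps(n,\delta)\ge0$ and a non-decreasing function $\zeta:[0,\infty)\to[0,\infty)$ such that, on an event $\Event$ of probability at least $1-\delta$,
\[
\sup_{\theta\in\mathbb{B}(\ts,r)}\norm{\nabla F_n(\theta)-\nabla F(\theta)}\le\eps\,\zeta(r)\qquad\text{for all }r>0 .
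\]
\item[(W.3)] (a) The function $g(r):=r\zeta(r)$ is an increasing bijection of $[0,\infty)$ onto itself, and $\psi\circ g^{-1}$ is convex.

(b) On $(0,\infty)$, the functions $\psi$ and $\zeta$ are twice differentiable and satisfy
\[
r\psi'\zeta\ge r\psi\zeta'+\psi\zeta
\qquad\text{and}\qquad
r^2\psi''\zeta+r\psi'\zeta\ge3\psi\zeta+r^2\psi\zeta''.
\]
\item[(W.4)] We have $\eps<\liminf_{r\to\infty}\psi(r)/g(r)$.
\end{description}
In (W.2), one event serves all radii. This is how the assumption is used in~\cite{Mou}, where it is applied at the random distance of the diffusion from $\ts$. The contraction radius is determined by the equation
\begin{equation}\label{eq:key}
\psi(z)=\eps\,\zeta(z)z+\frac{B}{n}z+\frac{d+\log(1/\delta)}{n}.
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions (B) and (W.1)--(W.4), equation~\eqref{eq:key} has a unique positive solution $z^*$, and with probability at least $1-\delta$ over the data,
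\begin{equation}\label{eq:main}
\Pi\Big(\norm{\theta-\ts}\ge\frac{e}{e-1}\,z^*\;\Big|\;X_1^n\Big)\le\delta .
\end{equation}
Assumptions (W.3b) and (W.4) may be omitted whenever~\eqref{eq:key} has a positive solution.
\end{theorem}
\noindent The proof is in Appendix~\ref{app:main}.

Two comments relate this statement to~\cite{Mou}. First, the inequality printed there is~\eqref{eq:main} with the factor $1$, which Section~\ref{sec:examples} shows to be false. The proof there bounds the $p$-th moment of $\norm{\theta-\ts}$, and Markov's inequality with $p=\log(1/\delta)$ then gives the factor $e$. Theorem~\ref{thm:main} improves on this. The moment bound itself also has a short proof, with one extra power.

\begin{proposition}\label{prop:moments}
Under the assumptions of Theorem~\ref{thm:main}, let $p\ge0$, and let $z_p$ be a positive solution of~\eqref{eq:key} with $p$ in place of $\log(1/\delta)$. On the event $\Event$,
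\[
\E_\Pi\big[\norm{\theta-\ts}^{p+1}\mid X_1^n\big]^{1/(p+1)}\le z_p .
\]
\end{proposition}
\noindent The proof is in Appendix~\ref{app:moments}.

Second, convexity can be dropped if one accepts the factor $e$. Suppose that $\psi$ and $\zeta$ are continuous, and that the left side of~\eqref{eq:key} is at least the right side on $[z,\infty)$. Then Lemma~\ref{lem:dilation}, applied to the function $h$ below, gives contraction at radius $ez$.

\medskip
\noindent\textit{Proof overview:}
On the event $\Event$, the centered posterior density satisfies~\eqref{eq:radial} with
\begin{equation}\label{eq:h}
h(r):=n\psi(r)-n\eps\,g(r)-Br ,
\end{equation}
and equation~\eqref{eq:key} reads $h(z)=d+\log(1/\delta)$. The two convexity assumptions place $h$ above an increasing line that touches it at $z^*$. Hence the average of $h$ under any probability measure with mean at least $z^*$ is at least $h(z^*)$. The measure in~\eqref{eq:average} has such a mean exactly when $r\ge\frac{e}{e-1}z^*$.

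\subsection{Posterior contraction under strong concavity}\label{sec:strong}

Here the assumptions on the likelihood take a simpler form.
\begin{description}
\item[(S.1)] For some $\mu>0$, we have $-\ip{\nabla F(\theta)}{\theta-\ts}\ge\mu\norm{\theta-\ts}^2$ for all $\theta$.
\item[(S.2)] There are $\eps_1,\eps_2\ge0$ such that, with probability at least $1-\delta$, we have
$\norm{\nabla F_n(\theta)-\nabla F(\theta)}\le\eps_1\norm{\theta-\ts}+\eps_2$ for all $\theta$.
\end{description}

\begin{corollary}\label{cor:strong}
Assume (B), (S.1), (S.2) and $\eps_1\le\mu/6$. With probability at least $1-\delta$,
\[
\Pi\bigg(\norm{\theta-\ts}\ge2\Big\{\sqrt{\tfrac{d+\log(1/\delta)}{n\mu}}+\tfrac{B}{n\mu}+\tfrac{\eps_2}{\mu}\Big\}\;\bigg|\;X_1^n\bigg)\le\delta .
\]
\end{corollary}
\noindent The proof is in Appendix~\ref{app:cors}. This is Theorem~1 of~\cite{Mou} in the form given by its proof, where a universal constant multiplies every term.

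\section{Results under local conditions}\label{sec:local}

The map $x\mapsto x/e$ sends each ball about the origin into itself. Local assumptions therefore require no modification of the posterior outside the ball where they hold. Fix a finite $r_0>0$ and constants $\alpha,\mu>0$, $\beta<\alpha$ and $\varsigma,\eps\ge0$.
\begin{description}
\item[(L.1)] On $\mathbb{B}(\ts,r_0)$, we have $-\ip{\nabla F(\theta)}{\theta-\ts}\ge\mu\norm{\theta-\ts}^{\alpha+1}-\varsigma$.
\item[(L.2)] With probability at least $1-\delta$, we have $\norm{\nabla F_n(\theta)-\nabla F(\theta)}\le\eps\norm{\theta-\ts}^\beta$ for all $\theta\ne\ts$ in $\mathbb{B}(\ts,r_0)$.
\end{description}
For $\nu\in(0,1)$, define
\[
\bar r:=\max\bigg\{\Big(\frac{4(d+\log(1/\nu))}{n\mu}+\frac{4\varsigma}{\mu}\Big)^{\frac1{\alpha+1}},\;
\Big(\frac{2\eps}{\mu}\Big)^{\frac1{\alpha-\beta}},\;
\Big(\frac{4B}{n\mu}\Big)^{\frac1\alpha}\bigg\}.
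\]

\begin{corollary}\label{cor:local}
Assume (B), (L.1) and (L.2). With probability at least $1-\delta$,
\[
\Pi\big(\norm{\theta-\ts}\le e\bar r\mid X_1^n\big)\ge(1-\nu)\,\Pi\big(\mathbb{B}(\ts,r_0)\mid X_1^n\big).
\]
\end{corollary}
\noindent The proof is in Appendix~\ref{app:cors}. The radius in~\cite[Theorem~3]{Mou} is the sum of the same three terms without the factors $4$. For $\alpha\ge1$, which is the range treated in the proof there, $e\bar r$ is at most $4e$ times that sum.

\section{Some illustrative examples}\label{sec:examples}

The following examples show that the factor in Theorem~\ref{thm:main} is needed and can hardly be reduced.

\subsection{The Gaussian location model}

Take $d=1$, $n=100$, $p_\theta=\mathcal N(\theta,1)$, and let the data come from $\ts=0$. Use the prior $\mathcal N(0,1)$. Then $F_n'-F'$ is the sample mean $\bar X$. Since $2\bar\Phi(u)\le e^{-u^2/2}$ for $u\ge0$, all assumptions of~\cite[Theorem~2]{Mou}, including (A), hold with
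\[
\psi(r)=r^2,\qquad\zeta\equiv1,\qquad B=0,\qquad\eps=\sqrt{2\log(1/\delta)/n}.
\]
For $\delta=e^{-8}$, equation~\eqref{eq:key} is $z^2=0.4z+0.09$, so $z^*<0.57$.

The posterior is $\mathcal N(\frac{100}{101}\bar X,\frac1{101})$. The event $|\bar X|\ge0.3$ has probability $2\bar\Phi(3)$. On this event, the absolute posterior mean plus three posterior standard deviations exceeds $0.59$, so $\Pi(|\theta|\ge z^*\mid X_1^n)\ge\bar\Phi(3)$. As $\bar\Phi(3)>10^{-3}>\delta$, the bound~\eqref{eq:main} with factor $1$ fails.

\subsection{Location models in high dimension}

Letting $d$ and $\log(1/\delta)$ grow together gives quantitative lower bounds.

\begin{proposition}\label{prop:sharp}
Suppose that~\eqref{eq:main} holds with a universal constant $C$ in place of $e/(e-1)$.
\begin{enumerate}
\item[(a)] If it holds for all models satisfying (A), (B) and (W.1)--(W.4), then $C\ge\sqrt{2/(1-e^{-2})}>1.52$.
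\item[(b)] If it holds for all models satisfying (B), (W.1), (W.2) and (W.3a) for which~\eqref{eq:key} has a positive solution, then $C\ge e/(e-1)$.
\end{enumerate}
\end{proposition}
\noindent The proof, which uses two misspecified location models, is in Appendix~\ref{app:sharp}.

\section{Discussion}\label{sec:discussion}

The contraction theorems of~\cite{Mou} for the exact posterior follow from one comparison between the posterior density and its dilate. The differential inequalities (W.3b) play no part in the tail bound. We use the second of them only to show that equation~\eqref{eq:key} has a root, and we do not use the first.

We have not treated the results of~\cite{Mou} on the discretized Langevin algorithm or on Bernstein--von Mises approximation. We also leave open the best constant when (W.3b) is imposed; it lies between $1.52$ and $e/(e-1)<1.59$.

\section*{Appendices}
\appendix

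Appendix~\ref{app:proofs} proves the dilation lemma and the main theorem. Appendix~\ref{app:rest} proves the remaining statements, none of which is needed for the main theorem. Throughout, $f(x):=\Pi(\ts+x\mid X_1^n)$ denotes the centered posterior density, except in Appendix~\ref{app:lemma}, where $f$ is as in the lemma.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:dilation}}\label{app:lemma}

Write $x=ru$, with $\norm{u}=1$ and $\rho\le r\le r_0$. By~\eqref{eq:radial}, the function $s\mapsto\log f(su)+\int_{r/e}^{s}h(v)\,dv/v$ has a non-positive derivative on $[r/e,r]$. Comparing its values at the endpoints and using~\eqref{eq:average} gives $f(x)\le e^{-d-t}f(x/e)$. Substituting $y=x/e$, we obtain
\[
\int_{\rho\le\norm{x}\le r_0}f(x)\,dx
\;\le\;e^{-d-t}\int_{\norm{x}\le r_0}f(x/e)\,dx
\;=\;e^{-t}\int_{\norm{y}\le r_0/e}f(y)\,dy. \tag*{$\square$}
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

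Let $h$ be the function~\eqref{eq:h}. It is continuous on $[0,\infty)$, because $\psi$ is convex and non-decreasing and $g$ is an increasing bijection. Taking $\theta=\ts$ in (W.1) shows that $h(0)=n\psi(0)\le0$. We have
\[
\nabla\log f(x)=\big(n\nabla F+n(\nabla F_n-\nabla F)+\nabla\log\pi\big)(\ts+x).
\]
Hence (W.1), (W.2), (B) and the Cauchy--Schwarz inequality give~\eqref{eq:radial}, with $r_0=\infty$, on the event $\Event$.

We claim that for every $z>0$ with $h(z)>0$, there is $a>0$ such that
\begin{equation}\label{eq:line}
h(r)\ge h(z)+a(r-z)\qquad\text{for all }r\ge0 .
\end{equation}
The claim is proved in Appendix~\ref{app:line}. Put $t:=\log(1/\delta)$, so that equation~\eqref{eq:key} reads $h(z)=d+t$, and let $z^*$ be a positive solution. By~\eqref{eq:line}, no positive solution has a larger one, so $z^*$ is unique. For $r\ge\frac{e}{e-1}z^*$, the claim also gives
\[
\int_{r/e}^{r}h(s)\,\frac{ds}{s}\;\ge\;d+t+a\big((1-1/e)r-z^*\big)\;\ge\;d+t .
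\]
Lemma~\ref{lem:dilation} now yields~\eqref{eq:main}. Assumptions (W.3b) and (W.4) are used only in Appendix~\ref{app:exist}, to show that a solution exists.

\subsubsection{Proof of claim~\eqref{eq:line}}\label{app:line}

Let $b$ be a subgradient of $\psi$ at $z$, and let $c$ be a subgradient of $\psi\circ g^{-1}$ at $g(z)>0$. For all $r\ge0$,
\[
\psi(r)-\psi(z)\ge b\,(r-z)\qquad\text{and}\qquad\psi(r)-\psi(z)\ge c\,\big(g(r)-g(z)\big).
\]
At $r=0$, the second inequality gives $c\,g(z)\ge\psi(z)$. Also $\psi(z)>\eps g(z)$, because $h(z)>0$. Thus $c>\eps\ge0$. Applying the second inequality and then the first,
\[
h(r)-h(z)\;\ge\;n\Big(1-\frac{\eps}{c}\Big)\big(\psi(r)-\psi(z)\big)-B(r-z)\;\ge\;a\,(r-z),
\]
where $a:=n(1-\eps/c)b-B$. Setting $r=0$ gives $az\ge h(z)-h(0)>0$, so $a>0$.

\subsubsection{Existence of a solution to equation~\eqref{eq:key}}\label{app:exist}

Since $h$ is continuous and $h(0)\le0$, it suffices to show that $h(r)\to\infty$. By (W.4), there is $\gamma>\eps$ such that $\psi(r)\ge\gamma r\zeta(r)$ for large $r$. For such $r$, we have $h(r)\ge n(1-\eps/\gamma)\psi(r)-Br$. So it suffices to show that $\psi(r)/r\to\infty$.

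Suppose not. By convexity, $\psi'(r)$ and $\psi(r)/r$ then tend to the same finite limit $\ell$. The inequality $\psi(r)\ge\gamma r\zeta(r)$ shows that $\zeta$ increases to a finite limit $\zeta_\infty>0$, and that $\ell>0$. The function $W:=\psi'\zeta-\psi\zeta'$ is therefore at most $\ell\zeta_\infty$ for large $r$. On the other hand, the second inequality in (W.3b) gives
\[
W'=\psi''\zeta-\psi\zeta''\;\ge\;\frac{(3\psi-r\psi')\,\zeta}{r^2}\;=\;\frac{2\ell\zeta_\infty+o(1)}{r},
\]
which forces $W\to\infty$. This contradiction completes the proof of Theorem~\ref{thm:main}. \hfill$\square$

\section{Proofs of the remaining results}\label{app:rest}

\subsection{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

Put $q:=d+p=h(z_p)$. For a unit vector $u$ and $r>0$, inequalities~\eqref{eq:radial} and~\eqref{eq:line} give
\[
\frac{d}{dr}\big[r^qf(ru)\big]\le\big(q-h(r)\big)r^{q-1}f(ru)\le a\,(z_p-r)\,r^{q-1}f(ru).
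\]
The function $r^qf(ru)$ is non-negative and vanishes at $0$. So, for every $M>0$, the right side has a non-negative integral over $(0,M)$. Write $R:=\norm{\theta-\ts}$. Integrating over $u$ and applying H\"older's inequality, we find
\[
\E_\Pi\big[R^{p+1}\mathbf 1_{R\le M}\big]\le z_p\,\E_\Pi\big[R^{p}\mathbf 1_{R\le M}\big]
\le z_p\,\E_\Pi\big[R^{p+1}\mathbf 1_{R\le M}\big]^{p/(p+1)} .
\]
Divide by the last factor, which is positive and finite, and let $M\to\infty$. \hfill$\square$

\subsection{Proofs of Corollaries~\ref{cor:strong} and~\ref{cor:local}}\label{app:cors}

For Corollary~\ref{cor:strong}, inequality~\eqref{eq:radial} holds on the event in (S.2), with $r_0=\infty$ and
\[
h(r)=\tfrac56n\mu r^2-(n\eps_2+B)r .
\]
This function is convex and vanishes at $0$, so it satisfies~\eqref{eq:line}. The argument of Appendix~\ref{app:main} therefore gives~\eqref{eq:main}, where $z^*$ is the positive root of $h(z)=d+\log(1/\delta)$. The quadratic formula yields
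\[
z^*\le\frac65\Big(\frac{\eps_2}{\mu}+\frac{B}{n\mu}\Big)+\sqrt{\frac{6(d+\log(1/\delta))}{5n\mu}},
\]
and the result follows because $\frac65\cdot\frac{e}{e-1}<2$.

For Corollary~\ref{cor:local}, inequality~\eqref{eq:radial} holds on the event in (L.2), with
\[
h(r)=n\big(\mu r^{\alpha+1}-\varsigma-\eps r^{\beta+1}\big)-Br .
\]
Put $t:=\log(1/\nu)$. For $r\ge\bar r$, the quantities $\eps r^{\beta+1}$, $Br/n$ and $\varsigma+(d+t)/n$ are at most $\frac12$, $\frac14$ and $\frac14$ times $\mu r^{\alpha+1}$, respectively. Hence $h\ge d+t$ on $[\bar r,\infty)$, and~\eqref{eq:average} holds with $\rho=e\bar r$. By Lemma~\ref{lem:dilation}, the set $\{e\bar r\le\norm{\theta-\ts}\le r_0\}$ carries at most a fraction $\nu$ of the posterior mass of $\mathbb{B}(\ts,r_0)$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Take $k=2$ for part (a) and $k=1$ for part (b). Define
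\[
U_2(x)=\tfrac12\norm{x}^2,\quad\psi_2(r)=r^2,\qquad\qquad
U_1(x)=\sqrt{1+\norm{x}^2},\quad\psi_1(r)=r-1 .
\]
Let $n=1$ and $p_\theta(x)\propto e^{-U_k(x-\theta)}$, let $X_1=0$ almost surely, and use the prior $\mathcal N(0,\sigma^2I_d)$. Then $F_n=F$. The assumptions of the relevant part hold with $\ts=0$, $\psi=\psi_k$, $\zeta\equiv1$ and $\eps=B=0$. Choose
\[
m:=d/k,\qquad\log(1/\delta):=m\,I(e^k),\qquad\text{where }I(y):=y-1-\log y .
\]
Equation~\eqref{eq:key} then gives $(z^*)^k=m(e^k-1)+O(1)$ as $d\to\infty$.

Suppose that $0<C<(k/(1-e^{-k}))^{1/k}$. Then there is $y\in(1,e^k)$ such that $(Cz^*)^k/k\le ym$ for all large $d$. As $\sigma\to\infty$, the posterior converges in total variation to the law $Q$ with density proportional to $e^{-U_k}$. We have $0\le U_k(x)-\norm{x}^k/k\le1$. Under the density proportional to $e^{-\norm{x}^k/k}$, the variable $\norm{x}^k/k$ has the Gamma law with shape $m$ and unit scale. Consequently, for large $d$,
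\[
Q(\norm{\theta}\ge Cz^*)\;\ge\;\frac{e^{-1}}{\Gamma(m)}\int_{ym}^\infty s^{m-1}e^{-s}\,ds
\;\ge\;\frac{(ym)^{m-1}e^{-ym-1}}{\Gamma(m)}\;=\;e^{-mI(y)+o(m)},
\]
by Stirling's formula. Since $I(y)<I(e^k)$, this exceeds $\delta$ for large $d$. Fix such a $d$ and take $\sigma$ large. The posterior mass of $\{\norm{\theta}\ge Cz^*\}$ then exceeds $\delta$ almost surely, contrary to the hypothesis. Hence $C\ge(k/(1-e^{-k}))^{1/k}$, which is the stated bound in both cases. \hfill$\square$

\end{document}
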